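\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dv}{\mathrm{div}\,}

\title{Non-uniqueness of infinitely smooth water waves\\ in a vertically moving container}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider three-dimensional gravity water waves in a container whose vertical motion is prescribed. We construct an infinitely smooth motion of the container for which the Cauchy problem has more than one infinitely smooth solution. In one solution the fluid stays at rest relative to the container. In another, waves appear on the exactly flat surface. The Taylor coefficient of both solutions is strictly positive except at one instant, when it vanishes. Thus the strict Taylor sign condition of the uniqueness theory for the free boundary Euler equations cannot be relaxed to a non-strict one in this setting, even for irrotational $C^\infty$ flows. We also show that the example is impossible if the effective gravity is non-negative and non-decreasing.

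\medskip
\noindent\textbf{Keywords:} water waves, free boundary Euler equations, Taylor sign condition, Faraday waves, non-uniqueness

\medskip
\noindent\textbf{AMS Mathematics Subject Classification:} 35A02, 35Q31, 35R35, 76B15
\end{abstract}

\section{Introduction}
We consider the equations of water waves without surface tension,
\begin{align}
&\partial_tv+(v\cdot\nabla)v+\nabla p=-g(t)\mathbf e_3,\quad v=\nabla\varphi,\quad \Delta\varphi=0\quad\text{in }\Omega(t),\label{eq1}\\
&\partial_t\eta=v_3-v'\cdot\nabla_x\eta,\quad p=0\quad\text{for }y=\eta(t,x),\qquad v_3=0\quad\text{for }y=-1,\label{eq2}\\
&\Omega(t)=\{(x,y):x\in\T^2,\ -1<y<\eta(t,x)\},\quad \T=\R/2\pi\Z,\nonumber
\end{align}
where $v=(v',v_3)$ is the velocity, $p$ is the pressure and $\eta$ is the elevation of the free surface.

We assume that the function $g$ is given and that
\begin{equation}\label{gass}
g\in C^\infty(\R),\quad g\geq0.
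\end{equation}

Equations \eqref{eq1}, \eqref{eq2} describe a fluid in a vertically moving container, in the frame of the container. The effective gravity $g$ is the usual gravity plus the acceleration of the container. This is the standard inviscid model of Faraday's experiment; see \cite{BU54}. For every $g$ there is the rest solution
\begin{equation}\label{rest}
\eta=0,\quad v=0,\quad p=-g(t)y.
\end{equation}

The Cauchy theory of the free boundary Euler equations is based on the Taylor sign condition
\begin{equation}\label{taylor}
a:=-\partial_yp|_{y=\eta}\geq c>0.
\end{equation}
Local existence and uniqueness under this condition were proved in \cite{Wu99}, \cite{Lan05}, \cite{ABZ16} for irrotational flows and in \cite{Lin05}, \cite{CoSh07} for flows with vorticity, among many other works. In particular, the uniqueness theorem of \cite{IPTT23} holds at the level of Lipschitz velocities. In \cite{Wu19} the Taylor coefficient is allowed to vanish at singular crests of a two-dimensional wave.

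On the other hand, the works \cite{Ebi87}, \cite{Hao26} give examples of Hadamard ill-posedness with negative $a$. These examples concern the dependence of solutions on the data. They leave open whether two smooth solutions can have the same data when \eqref{taylor} is dropped. This question is most delicate in the borderline case $a\geq0$, where there is no Rayleigh--Taylor instability.

For problem \eqref{eq1}--\eqref{gass} the pressure is superharmonic. Therefore, by Hopf's lemma, $a>0$ except at instants when $g=0$ and $v=0$.

In the present work we show that one such instant is enough to destroy uniqueness. We construct $g\in C^\infty(\R)$, positive for $t\neq0$, and a solution of \eqref{eq1}, \eqref{eq2} which coincides with \eqref{rest} for $t\leq0$ and has positive energy for $t>0$. This solution is $C^\infty$ in all variables, up to the boundary and across $t=0$. We do not know of an earlier example of non-uniqueness for smooth irrotational water waves. Note that in a fixed bounded domain smooth solutions of the Euler equations are unique for every external force.

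For linear weakly hyperbolic equations, amplification of high frequencies by a smooth oscillating coefficient goes back to \cite{CS82}. It was used in \cite{CJS87} to obtain non-uniqueness, with different frequencies coupled by a specially constructed coefficient depending on $x$. We use the same kind of amplification. However, our equations are invariant under translations in $x$, and only one function of $t$ is at our disposal. The coupling has to come from the nonlinearity. For other nonlinear systems, examples of smooth non-uniqueness were given in \cite{Met93}.

In our example each wave packet generates a packet of much lower frequency. Cascades of this type, starting from infinite frequency, were used for the Navier--Stokes equations in \cite{CP25}, \cite{CDP25}. The velocities constructed there are unbounded near the time of branching, whereas ours vanishes at that time to infinite order.

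Section~\ref{s.pre} contains notations and known facts. The results are stated in Sections~\ref{s.main} and~\ref{s.ext}. Their proofs are completed in Sections~\ref{s.l1}--\ref{s.l5}.

\section{Some preliminaries}\label{s.pre}
\paragraph{Notations.} A dot denotes the derivative in $t$. The measure $dx$ on $\T^2$ is normalized to have mass one, $\|\cdot\|$ is the $L^2$ or $\ell^2$ norm, and $f_n$, $n\in\Z^2$, are the Fourier coefficients of $f$. The mean of $\eta$ is conserved, and we always take it to be zero. Let
\begin{equation}
S=\T^2\times(-1,0),\qquad Y(t,x,z)=z+(1+z)\eta(t,x).
\end{equation}
We identify functions on $\Omega(t)$ with functions on $S$ by the substitution $y=Y(t,x,z)$. We put
\begin{equation}
X_s=\|\eta\|_{H^s(\T^2)}+\|v\|_{H^s(S)},\qquad A=X_{10},\qquad H=\int_{\Omega(t)}|v|^2+g\|\eta\|^2.
\end{equation}
Smooth solutions satisfy the energy identity
\begin{equation}\label{energy}
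\dot H=\dot g\,\|\eta\|^2.
\end{equation}

Let $\lambda_n=|n|\tanh|n|$, and let $\Lambda$ be the Fourier multiplier with symbol $\lambda_n$. For $f$ of mean zero we put
\begin{equation}\label{Vdef}
V[f]=\sum_{m\neq0}f_me^{im\cdot x}F_m(z),\qquad
F_m(z)=\frac{\big(im\cosh(|m|(z+1)),\,|m|\sinh(|m|(z+1))\big)}{|m|\sinh|m|}.
\end{equation}
This is the potential flow in $S$ with vertical velocity $f$ at $z=0$ and zero at $z=-1$. We have $\|V[f]\|^2=\sum|f_m|^2/\lambda_m$.

\paragraph{Symmetry.} We call a solution symmetric if $\eta$ and $\varphi$ are even in $x_1$ and in $x_2$ and are invariant under the exchange of $x_1$ and $x_2$. In this case the coefficients $\eta_n$ are real.

\paragraph{Local theory for constant gravity.} We use the standard local theory in the following form (see Theorem~2.3 of \cite{ABZ16} and its proof; the spaces of that work contain the periodic ones):

{\itshape Let $g>0$ be constant and let $s\geq10$. Suppose that initially $X_s<\infty$ and that $1+\eta$ and $a$ are bounded below by positive constants. Then \eqref{eq1}, \eqref{eq2} has a unique local solution with these properties. Its time of existence is bounded below in terms of the initial bounds.}

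Here the condition $X_s<\infty$ is equivalent to the condition of \cite{ABZ16} that $\eta$ and $\varphi|_{z=0}$ belong to $H^s$ and $v|_{z=0}$ belongs to $H^{s-1/2}$.

\paragraph{Adiabatic invariant.} Let $f$ be a real solution of $\ddot f+\theta(t)^2f=0$, where $\theta>0$, and let
\begin{equation}\label{action}
\cI(f)=\theta f^2+\theta^{-1}\dot f^2,\qquad \nu=\dot\theta/\theta^2.
\end{equation}
Then $|f\dot f|\leq\cI/2$ and $\frac{d}{dt}(\cI+\nu f\dot f)=\dot\nu f\dot f$. Hence, on an interval where $|\nu|\leq1$, we have the classical estimate
\begin{equation}\label{adiab}
e^{-d}\,\cI(f)(t')\leq\cI(f)(t)\leq e^{d}\,\cI(f)(t'),\qquad d=2\sup|\nu|+\int|\dot\nu|\,dt.
\end{equation}

\section{Main results}\label{s.main}
\begin{thm}\label{main}
There exist $T>0$, a function $g\in C^\infty(\R)$ with
\begin{equation}
g(0)=0,\qquad g(t)>0\ \text{ for }t\neq0,
\end{equation}
and a symmetric solution of \eqref{eq1}, \eqref{eq2} on $(-\infty,T]$, infinitely smooth in $(t,x,y)$ up to the boundary, such that
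\begin{equation}
\eta=0,\ v=0\ \text{ for }t\leq0,\qquad H(t)>0\ \text{ for }0<t\leq T,\qquad g/2\leq a\leq2g.
\end{equation}
In particular, for this $g$ the Cauchy problem with zero data has a continuum of smooth solutions.
\end{thm}

Oscillation of $g$ near $t=0$ is necessary for such an example.

\begin{prop}\label{uniq}
Let $g$ satisfy \eqref{gass} and be non-decreasing on $[0,T]$. Then \eqref{rest} is the only smooth solution on $[0,T]$ with $\eta=0$, $v=0$ at $t=0$.
\end{prop}

The proof of Proposition~\ref{uniq} is given in Section~\ref{s.l2}. In the rest of this section we derive Theorem~\ref{main} from four lemmas. The function $g$ and the solution are constructed together on dyadic time intervals. On each interval a packet of high frequency acts as a point source for waves of lower frequency. These waves are then amplified by parametric resonance and form the next packet.

\subsection{Properties of small solutions}
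\begin{lem}\label{l1}
There is $K_0$ with the following property. Let $K\geq K_0$, and let $g$ be smooth on an interval $[t',t'']$ of length at most one, with
\begin{equation}\label{gK}
K^{-1}\leq g\leq1,\qquad|\dot g|\leq1,\qquad|\ddot g|\leq1.
\end{equation}
\begin{enumerate}
\item[(i)] If a smooth solution satisfies $A\leq K^{-5}$ on $[t',t]$, then $g/2\leq a\leq2g$ there and
\begin{equation}\label{high}
X_s(t)\leq C_sK^{C_s}\Big(X_s(t')+\sup_{[t',t]}\|v\|\Big)
\end{equation}
for every integer $s\geq10$, where $C_s$ depends only on $s$.
\item[(ii)] Smooth symmetric data with $A(t')\leq K^{-6}$ generate a local smooth symmetric solution. It can be continued in $[t',t'']$ as long as $A\leq K^{-6}$.
\end{enumerate}
\end{lem}
The proof of Lemma~\ref{l1} is given in Section~\ref{s.l1}. It is essential that \eqref{high} does not contain the factor $\exp\int|\dot g|/g\,dt$ of the usual energy estimate.

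To follow low frequencies we use the harmonic moments of the fluid domain. For $n\in\Z^2\setminus\{0\}$ let
\begin{equation}\label{mom}
h_n=\cos(n\cdot x)\frac{\cosh(|n|(y+1))}{\cosh|n|},\qquad M_n=\int_{\Omega(t)}h_n,\qquad S_n=\int_{\Omega(t)}v\cdot(\nabla^2h_n)v.
\end{equation}
Testing the equations against such functions is the idea behind the formulation of \cite{AFM06}.

\begin{lem}\label{l2}
Consider a smooth symmetric solution with $0\leq g\leq1$ and with $A$ less than a small absolute constant. Then
\begin{equation}\label{lin}
\|\ddot\eta+g\Lambda\eta\|\leq CA^2,\qquad\|v-V[\dot\eta]\|\leq CA^2.
\end{equation}
In addition, if $|n|\sup|\eta|\leq1$, then
\begin{align}
&|M_n-\eta_n|+|\dot M_n-\dot\eta_n|\leq C|n|\,\|\eta\|\,(\|\eta\|+\|\dot\eta\|),\label{Meta}\\
&|\ddot M_n+g\lambda_nM_n-S_n|\leq C|n|^2e^{-2|n|}g\|\eta\|^2.\label{Meq}
\end{align}
\end{lem}
The proof of Lemma~\ref{l2} is given in Section~\ref{s.l2}.

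\subsection{Construction of $g$}
We use a number $\ell>1$ and functions $\chi,\Pi\in C^\infty(\R)$ such that
\begin{align}
&\chi'\geq0,\quad\chi=0\text{ for }\tau\leq0,\quad\chi=e^{-1/\tau}\text{ for small }\tau>0,\quad\chi=1\text{ for }\tau\geq1,\label{chi}\\
&\Pi(\tau+1)=\Pi(\tau),\quad1\leq\Pi\leq4,\quad\Pi=1\text{ near the integers}.\label{Pi}
\end{align}
For a positive integer $N$ we put
\begin{equation}
P_N(\tau)=\begin{cases}\chi(\tau),&\tau\leq\ell,\\ \Pi(\tau-\ell),&\ell\leq\tau\leq\ell+N,\\ 1,&\tau\geq\ell+N,\end{cases}
\qquad\qquad\bar\tau=\min(\tau,\ell+N).
\end{equation}
For $\kappa>0$ we define $u(\tau,\kappa)$ by
\begin{equation}\label{model}
u_{\tau\tau}+\kappa P_Nu=\sqrt{P_N},\qquad u=u_\tau=0\ \text{ at }\tau=0.
\end{equation}

\begin{lem}\label{l3}
One can choose $\chi,\Pi,\ell$ and constants $\gamma,c,C>0$, $R>1$, $\kappa_*\in(1/R,R)$ such that the following holds for all large $N$. Let $f_{\tau\tau}+\kappa P_Nf=0$.
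\begin{enumerate}
\item[(i)] If $\kappa\in[1/R,R]$ and $0\leq\sigma\leq\tau$, then $|(f,f_\tau)(\tau)|\leq Ce^{\gamma(\bar\tau-\bar\sigma)}|(f,f_\tau)(\sigma)|$.
\item[(ii)] If $\kappa\notin[1/R,R]$ and $\ell\leq\sigma\leq\tau\leq\ell+N$, then between $\sigma$ and $\tau$ the quantity $(1+\kappa)^{1/2}|f|+|f_\tau|$ grows by at most the factor $Ce^{\gamma(\tau-\sigma)/10}$.
\item[(iii)] If $|\kappa-\kappa_*|\leq1/N$ and $\tau\geq\ell+N$, then $|(u,u_\tau)(\tau,\kappa)|\geq ce^{\gamma N}$.
\end{enumerate}
\end{lem}
The proof of Lemma~\ref{l3} is given in Section~\ref{s.l3}. We fix such a choice. By item (i) and Duhamel's formula,
\begin{equation}\label{uup}
|(u,u_\tau)|\leq C(1+\tau)e^{\gamma\bar\tau},\qquad|\partial_\kappa(u,u_\tau)|\leq C(1+\tau)^2e^{\gamma\bar\tau},\qquad\kappa\in[1/R,R].
\end{equation}

Let
\begin{align}
&t_j=2^{-j},\qquad k_j=\exp(j!),\qquad\omega_j=\exp(3^j),\qquad g_j=\omega_j^2/k_j,\qquad\eps_j=1/k_{j+3},\label{param}\\
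&B_j=\{n\in\Z^2:1/R\leq\lambda_n/k_j\leq R\}.
\end{align}
For $j\geq j_0$, where $j_0$ is large, we define
\begin{equation}\label{gdef}
g(t)=g_jP_{N_j}(\tau)+g_{j+1}(1-\chi(\tau)),\qquad\tau=\omega_j(t-t_j),\qquad t\in[t_j,t_{j-1}].
\end{equation}
The integers $N_j\leq(j+5)!$ are chosen below. We put $T=t_{j_0-1}$.

Since $\ell+N_j<2^{-j}\omega_j$, the pieces \eqref{gdef} join smoothly. On $[t_j,t_{j-1}]$ we have
\begin{equation}\label{gbd}
g_{j+1}\leq g\leq4g_j,\qquad|\partial_t^mg|\leq C_m\omega_j^{m+2}/k_j.
\end{equation}
Therefore, for any choice of the $N_j$, the function $g$ is smooth and positive on $(0,T]$, and all its derivatives tend to zero as $t\to0$. It extends to a smooth function on $\R$ which vanishes only at $t=0$ and equals one for $t\leq-1$. In addition, \eqref{gK} holds on $[t_j,t_{j-1}]$ with $K=k_{j+1}$.

\subsection{Construction of $\eta$ and $v$}
For $J\geq j_0$ we start at time $t_J$ from the data
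\begin{equation}\label{data}
\eta=0,\qquad v=V[f],\qquad f=\eps_{J+1}(\#B_{J+1})^{-1/2}\sum_{n\in B_{J+1}}e^{in\cdot x}.
\end{equation}
Consider a smooth symmetric solution on $[t_J,t_j]$, $j\leq J$, with these data. Put $K=k_{j+1}$, $\rho=\eps_{j+1}$ and
\begin{equation}
w_n=(\eta_n(t_j),\dot\eta_n(t_j))\ \text{ for }n\in B_{j+1},\qquad w_n=0\ \text{ for other }n.
\end{equation}
We say that the solution has property $(\mathrm P_j)$ if
\begin{align}
&K^{-1/100}\rho\leq\|w\|\leq K^{1/100}\rho,\label{P1}\\
&\|w_{\cdot+l}-w\|\leq K^{-1/3}\|w\|\quad\text{for }l\in B_j,\label{P2}\\
&\textstyle\sum_{n\notin B_{j+1}}\big(\lambda_n\eta_n(t_j)^2+\dot\eta_n(t_j)^2\big)\leq\rho^3,\label{P3}\\
&A(t_j)\leq\eps_j^{-1/50}\rho,\label{P4}\\
&H\leq K^{-4/5}\rho^2,\quad A\leq\rho^{1/2}\quad\text{on }[t_J,t_j].\label{P5}
\end{align}
Condition \eqref{P2} expresses that the packet is concentrated near $x=0$.

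The data \eqref{data} have property $(\mathrm P_J)$. Indeed, $\#B_{J+1}$ is comparable to $K^2$, and for $l\in B_J$ there are only $O(Kk_J)$ points $n$ such that exactly one of $n,n+l$ lies in $B_{J+1}$. This gives \eqref{P2}. The other conditions follow directly from \eqref{Vdef}, \eqref{param}.

\begin{lem}\label{l4}
Let $j_0$ be sufficiently large and let $j_0\leq j\leq J$. Suppose that $g$ is given by \eqref{gdef} on $[t_J,t_j]$ and that a solution on this interval has property $(\mathrm P_j)$. Then there is $N_j\leq(j+5)!$ for which the solution extends to $[t_J,t_{j-1}]$ and has property $(\mathrm P_{j-1})$.
\end{lem}
The proof of Lemma~\ref{l4} is given in Section~\ref{s.l4}.

For every $J$, Lemma~\ref{l4} gives integers $N_j^{(J)}$, $j_0\leq j\leq J$, and a solution on $[t_J,T]$. By \eqref{P5} and \eqref{high},
\begin{equation}\label{rec}
X_s\leq C_sk_{j+1}^{C_s}\big(X_s(t_j)+\eps_j\big)\quad\text{on }[t_j,t_{j-1}].
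\end{equation}
For fixed $s$ and large $J$ we have $X_s(t_J)\leq\eps_J$. Also, $\eps_j^{1/2}\leq\eps_{j-1}$. Hence, by downward induction, there is $j(s)$ such that
\begin{equation}\label{flat}
X_s\leq\eps_j^{1/2}\quad\text{on }[t_j,t_{j-1}]\quad\text{for }j(s)\leq j\leq J.
\end{equation}
On the remaining finitely many intervals, \eqref{rec} bounds $X_s$ uniformly in $J\geq j(s)$. Let $q=p+gy$. By the equations and the elliptic problem \eqref{press} below, each derivative of $(\eta,v,q)$ in $(t,x,z)$ is bounded by a constant times some $X_s$.

For each $j$ the integers $N_j^{(J)}$ take finitely many values. We pass to a diagonal subsequence along which $N_j^{(J)}$ is eventually equal to some $N_j$, for every $j$. This defines $g$. By the Arzel\`a--Ascoli theorem, a further subsequence of the solutions converges, with all derivatives and locally uniformly in $t\in(0,T]$, to a symmetric solution for this $g$.

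By \eqref{flat}, all derivatives of the limit $(\eta,v,q)$ tend to zero as $t\to0$. Its extension by zero to $t\leq0$ is therefore a smooth solution. The lower bound \eqref{P1} passes to the limit, so $H(t_j)>0$. By \eqref{energy} we have $|\dot H|\leq(|\dot g|/g)H$, and hence $H>0$ on $(0,T]$. The bounds for $a$ follow from Lemma~\ref{l1}.

Finally, $\eta$ has mean zero and does not vanish identically. Its translations in $x$ thus give a continuum of distinct solutions. This completes the derivation of Theorem~\ref{main} from Lemmas~\ref{l1}--\ref{l4}.

\section{Extension to the case of a container with walls}\label{s.ext}
Let $g$ be the function constructed above, and define $y_0\in C^\infty(\R)$ by
\begin{equation}
\ddot y_0=g-1,\qquad y_0=0\ \text{ for }t\leq-1.
\end{equation}
Consider the container $\{|x_1|<\pi,\ |x_2|<\pi,\ y>y_0(t)-1\}$ with impermeable bottom and walls. Suppose that for $t\leq-1$ it is filled to the level $y=0$ with fluid at rest.

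\begin{cor}
The free boundary Euler equations in this container, with constant gravity equal to one, have two distinct infinitely smooth irrotational solutions on $(-\infty,T]$ which coincide for $t\leq0$. Their Taylor coefficients are positive for $t\neq0$.
\end{cor}

Indeed, the substitution $y\mapsto y+y_0$, $\eta\mapsto\eta+y_0$, $v\mapsto v+\dot y_0\mathbf e_3$ transforms \eqref{eq1}, \eqref{eq2} into the problem with gravity one and bottom $y=y_0-1$. For a symmetric solution $v_i$ is odd and periodic in $x_i$, $i=1,2$, so it vanishes for $x_i=\pm\pi$. It remains to take \eqref{rest} and the solution of Theorem~\ref{main}.

\paragraph{Remark 1.} Adding horizontal variables gives the same results in every dimension $d\geq3$. The proof does not cover two-dimensional flows, for which the leading term in \eqref{point} below vanishes.

\section{Proof of Lemma~\ref{l1}}\label{s.l1}
We fix $s\geq10$ and write $X=X_s$. In an equation between functions, $O(AX)$ denotes a term whose $L^2$ norm, on $S$ or on $\T^2$, is at most $C_sAX$. The symbols $\nabla$, $\partial_y$ denote the physical derivatives, and $D$ is the material derivative. On the surface, $D=\partial_t+v'\cdot\nabla_x$.

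\subsection{Elliptic estimates}
The function $q=p+gy$ satisfies $Dv=-\nabla q$ and
\begin{equation}\label{press}
\Delta q=-\mathrm{tr}\,(\nabla v)^2,\qquad q|_{z=0}=g\eta,\qquad\partial_yq|_{z=-1}=0.
\end{equation}
On $S$ this is an equation in divergence form. Its matrix is a smooth function of $\nabla_{x,z}Y$ and is close to the identity. The standard tame elliptic estimates, the trace theorem and \eqref{eq2} give
\begin{equation}\label{qest}
\|q\|_{H^s(S)}+\|v|_{z=0}\|_{H^{s-1}}+\|\dot\eta\|_{H^{s-1}}\leq C_sX.
\end{equation}
Using \eqref{qest} for $s=10$ and differentiating \eqref{press} in $t$, we bound the $C^3(\overline S)$ norms of $q,\dot q,v,\dot v$ by $CA$. Since $a=g-\partial_yq|_{z=0}$, we obtain
\begin{equation}\label{aest}
|a-g|+|\nabla_xa|+|\dot a-\dot g|\leq CA.
\end{equation}
Thus $g/2\leq a\leq2g$ if $K_0$ is large.

The equations $\dv v=0$, $\mathrm{curl}\,v=0$ express $\partial_zv$ linearly through $\partial_{x_1}v,\partial_{x_2}v$, with coefficients depending smoothly on $\nabla_{x,z}Y$. Induction on the number of derivatives in $z$, followed by interpolation, gives
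\begin{equation}\label{divcurl}
\|v\|_{H^s(S)}\leq C_s\big(\|\partial_{x_1}^sv\|+\|\partial_{x_2}^sv\|+\|v\|+A\|\eta\|_{H^s}\big).
\end{equation}

\subsection{Energy identity}
We use the good unknown of Alinhac \cite{Ali89}, in the same way as in \cite{MR17}. Let $\partial=\partial_{x_i}$ be the derivative at fixed $z$, where $i=1$ or $2$, and let
\begin{equation}
\zeta=\partial^s\eta,\qquad f^\sharp=\partial^sf-(\partial_yf)\,\partial^sY,\qquad\cN=(-\nabla_x\eta,1).
\end{equation}
Let $L$ be one of the physical derivatives in $t,x_1,x_2,y$, written on $S$. The terms of $\partial^sLf$ in which all $s$ derivatives fall on one factor add up to $Lf^\sharp+(L\partial_yf)\partial^sY$. The other terms are estimated by the Moser inequality
\[
\|\partial^{m_1}f_1\cdots\partial^{m_r}f_r\|\leq C_s\sum_{l}\|f_l\|_{H^{s-1}}\prod_{l'\neq l}\|f_{l'}\|_{W^{1,\infty}},\qquad r\geq2,\quad m_l\geq1,\quad\sum m_l=s.
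\]
Applying $\partial^s$ to the equations and using \eqref{qest}, we obtain
\begin{align}
&Dv^\sharp+\nabla q^\sharp=O(AX),\qquad\dv v^\sharp=O(AX)\quad\text{in }S,\label{g1}\\
&q^\sharp=a\zeta,\quad D\zeta=v^\sharp\cdot\cN+O(AX)\quad\text{for }z=0,\qquad v_3^\sharp=0\quad\text{for }z=-1.\label{g2}
\end{align}
Below, all quadratic expressions are summed over $i=1,2$. Let $E=\int_\Omega|v^\sharp|^2+\int a\zeta^2dx$. By \eqref{divcurl},
\begin{equation}\label{equiv}
E\leq C_sX^2,\qquad X^2\leq C_s(KE+\|v\|^2).
\end{equation}
By \eqref{g1}, \eqref{g2} and the divergence theorem, $\frac{d}{dt}\int_\Omega|v^\sharp|^2=-2\int a\zeta D\zeta\,dx+O(AX^2)$. Together with \eqref{aest} this gives
\begin{equation}\label{Edot}
\dot E=\dot g\|\zeta\|^2+O(AX^2).
\end{equation}

\subsection{Proof of estimate \eqref{high}}
Let $\xi=\mathbf e_i+(\partial\eta)\mathbf e_3$, which is tangent to the surface, and let
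\begin{equation}
W=\xi\cdot\partial^{s-1}v\quad\text{on }S,\qquad\cV=\int\zeta\,W|_{z=0}\,dx.
\end{equation}
On the surface we have $\xi\cdot Dv=-g\,\partial\eta$. By \eqref{qest}, the $H^{s-2}$ norm of $Dv|_{z=0}$ is at most $C_sX$. Applying $\partial^{s-1}$ we get
\[
DW=-g\zeta+O(AX)\quad\text{for }z=0.
\]
Since $v$ is irrotational, we also have $\nabla W=\partial^sv+O(AX)=v^\sharp+O(AX)$ in $S$. Hence
\[
\int(v^\sharp\cdot\cN)W|_{z=0}\,dx=\int_\Omega\dv(Wv^\sharp)=\int_\Omega|v^\sharp|^2+O(AX^2).
\]
These formulas and \eqref{g2} imply the virial identity
\begin{equation}\label{vir}
\dot\cV=\int_\Omega|v^\sharp|^2-g\|\zeta\|^2+O(AX^2).
\end{equation}
Let $\beta=\dot g/(2g^{3/2})$, so that $|\beta|\leq K^{3/2}$ and $|\dot\beta|\leq2K^{5/2}$. By \eqref{aest}, \eqref{Edot} and \eqref{vir},
\begin{equation}\label{corr}
\frac{d}{dt}\big(g^{-1/2}E+\beta\cV\big)=\dot\beta\cV+O(K^{3/2}AX^2).
\end{equation}
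The trace theorem and interpolation give $|\cV|\leq C_sX^{2-1/(2s)}\|v\|^{1/(2s)}$. By Young's inequality and \eqref{equiv},
\[
(|\beta|+|\dot\beta|)|\cV|\leq\tfrac12E+E_0,\qquad E_0=C_sK^{C_s}\sup_{[t',t]}\|v\|^2.
\]
Thus $\widetilde E=g^{-1/2}E+\beta\cV+2E_0$ satisfies $\frac12E+E_0\leq\widetilde E\leq2K^{1/2}E+3E_0$. By \eqref{equiv}, \eqref{corr} and $A\leq K^{-5}$, we have $d\widetilde E/dt\leq C_s\widetilde E$ on $[t',t]$. Gronwall's inequality and \eqref{equiv} yield \eqref{high}.

\subsection{Proof of item (ii)}
We approximate $g$ uniformly by step functions with values in $[K^{-1},1]$ and total variation at most one. On each step we use the local theory of Section~\ref{s.pre}. Symmetry is preserved because of uniqueness.

On each step $H$ is constant and \eqref{Edot} holds with $\dot g=0$. For solutions with only $X_s<\infty$, this identity is justified in the usual way by mollifying \eqref{g1}, \eqref{g2} in $x$. By \eqref{press}, a jump $\Delta g$ of $g$ changes $a$ by at most $C|\Delta g|$. It therefore changes $E+H$ by at most $CK|\Delta g|(E+H)$.

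It follows that, as long as $A\leq K^{-5}$, every $X_s$ is bounded independently of the step function, and the solution can be continued. The Lipschitz constant of $A(t)$ is controlled by $X_{11}$. Hence $A\leq K^{-5}$ on a time interval independent of the step function. By the Arzel\`a--Ascoli theorem we obtain a solution for $g$ on this interval. It is smooth in $t$ by the equations. Finally, as long as $A\leq K^{-6}$, all norms stay bounded by \eqref{high}, and the construction can be repeated. This proves Lemma~\ref{l1}.

\section{Proofs of Lemma~\ref{l2} and Proposition~\ref{uniq}}\label{s.l2}
\subsection{Proof of Lemma~\ref{l2}}
In the coordinates $(x,z)$, problem \eqref{press} reads $\Delta_{x,z}q=O(A^2)$, $q|_{z=0}=g\eta$, $\partial_zq|_{z=-1}=0$, with the error measured in $H^2(S)$. Hence $\partial_zq|_{z=0}=g\Lambda\eta+O(A^2)$. Differentiating \eqref{eq2} gives $\ddot\eta=-\partial_zq|_{z=0}+O(A^2)$. This is the first estimate of \eqref{lin}.

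In the same way, $\Delta_{x,z}\varphi=O(A^2)$, $\partial_z\varphi|_{z=0}=\dot\eta+O(A^2)$ and $\partial_z\varphi|_{z=-1}=0$. The estimate for the Neumann problem in $S$ gives the second estimate of \eqref{lin}.

Since $h_n$ has mean zero in $x$,
\[
M_n=\int_{\T^2}\int_0^\eta h_n\,dy\,dx,\qquad\dot M_n=\int_{\T^2}\dot\eta\,h_n(x,\eta)\,dx.
\]
These formulas imply \eqref{Meta}. Next, the transport theorem gives $\dot M_n=\int_\Omega v\cdot\nabla h_n$ and
\[
\ddot M_n=S_n-\int_\Omega\nabla p\cdot\nabla h_n-g\int_\Omega\partial_yh_n.
\]
The integral containing $p$ is zero, because $h_n$ is harmonic, $p=0$ on the surface and $\partial_yh_n=0$ on the bottom. Finally,
\[
\partial_yh_n-\lambda_nh_n=\frac{|n|\cos(n\cdot x)\sinh(|n|y)}{\cosh^2|n|},\qquad
\int_\Omega(\partial_yh_n-\lambda_nh_n)=\int_{\T^2}\cos(n\cdot x)\frac{\cosh(|n|\eta)-1}{\cosh^2|n|}\,dx.
\]
This gives \eqref{Meq} and proves Lemma~\ref{l2}.

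\subsection{Proof of Proposition~\ref{uniq}}
If $g=0$ on an initial interval, then $v=0$ there by \eqref{energy}, and so $\eta=0$. We may therefore assume that $g>0$ for $t>0$. By \eqref{energy},
\[
\frac{d}{dt}\frac Hg=-\frac{\dot g}{g^2}\int_\Omega|v|^2\leq0,\qquad\frac{H(t)}{g(t)}\leq\sup_{[0,t]}\|\eta\|^2\to0\quad\text{as }t\to0.
\]
Hence $H\equiv0$, which proves Proposition~\ref{uniq}.

\section{Proof of Lemma~\ref{l3}}\label{s.l3}
Let $G(\kappa)\in SL_2(\R)$ be the monodromy matrix of $f_{\tau\tau}+\kappa\Pi f=0$ over $[0,1]$, and let $e^{\gamma(\kappa)}$ be its spectral radius.

Consider first the step function equal to $4$ on $(1/3,2/3)$ and to $1$ on the rest of $[0,1]$. For $\sqrt\kappa=3\pi/4$ the trace of its monodromy matrix is $-5/2$. We take for $\Pi$ a smooth function satisfying \eqref{Pi} and close to this step function in $L^1$. Then $\gamma(\kappa)>0$ for this $\kappa$.

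The function $\gamma(\kappa)$ is continuous on $[0,\infty)$, and $\gamma(0)=0$. For large $\kappa$ we apply \eqref{adiab} with $\theta^2=\kappa\Pi$. It shows that $(1+\kappa)^{1/2}|f|+|f_\tau|$ grows by at most the factor $C\exp(C\kappa^{-1/2}(\tau-\sigma))$. In particular, $\gamma(\kappa)\to0$ as $\kappa\to\infty$. Thus $\gamma(\kappa)$ attains a positive maximum $\gamma$ at some $\kappa_*>0$.

We have $G^m=U_{m-1}(\mathrm{tr}\,G/2)\,G-U_{m-2}(\mathrm{tr}\,G/2)\,\mathrm{Id}$, where $U_m$ are the Chebyshev polynomials of the second kind. For $\gamma'>0$, on the interval $[-\cosh\gamma',\cosh\gamma']$ we have $|U_m|\leq\sinh((m+1)\gamma')/\sinh\gamma'$. Hence
\[
\|G(\kappa)^m\|\leq C(\gamma')e^{\gamma'm}\quad\text{for bounded }\kappa\text{ with }\gamma(\kappa)\leq\gamma'.
\]
Taking $\gamma'=\gamma/10$ for small $\kappa$, and using the estimate above for large $\kappa$, we obtain (ii) for sufficiently large $R$. Taking $\gamma'=\gamma$ we obtain (i), since $\kappa f^2+f_\tau^2$ is constant for $\tau\geq\ell+N$. So far $\chi$ and $\ell$ are arbitrary.

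We turn to (iii). The vectors $z_m=(u,u_\tau)(\ell+m,\kappa)$, $0\leq m\leq N$, satisfy $z_{m+1}=Gz_m+d(\kappa)$, where $d$ does not depend on $\chi,\ell,m$. For $\kappa$ near $\kappa_*$ the matrix $G$ is hyperbolic, and
\begin{equation}\label{affine}
z_N=z_*+G^N(z_0-z_*),\qquad z_*=(\mathrm{Id}-G)^{-1}d.
\end{equation}
We choose $\chi$ in \eqref{chi} equal to one for $\tau\geq r$, where $r<1$ is so small that $|u(r,\kappa_*)|<1/\kappa_*$. On $[r,\ell]$ we have $u_{\tau\tau}+\kappa_*u=1$. Therefore, as $\ell$ varies, $z_0(\kappa_*)$ runs over a non-degenerate ellipse centered at $(1/\kappa_*,0)$. An ellipse is not contained in a line. Hence we can fix $\ell>1$ such that $z_0-z_*$ has a non-zero component along the unstable eigenvector of $G(\kappa_*)$.

This component stays away from zero for $\kappa$ near $\kappa_*$. Moreover, $\gamma(\kappa)$ is smooth there, so $\gamma(\kappa)\geq\gamma-C/N$ for $|\kappa-\kappa_*|\leq1/N$. By \eqref{affine}, $|z_N|\geq ce^{\gamma N}$ for these $\kappa$ and large $N$. For $\tau\geq\ell+N$ the quantity $\kappa(u-1/\kappa)^2+u_\tau^2$ is constant. This gives (iii) and proves Lemma~\ref{l3}.

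\section{Proof of Lemma~\ref{l4}}\label{s.l4}
In Sections~\ref{s.l4} and~\ref{s.l5} we write
\[
k=k_j,\quad K=k_{j+1},\quad\omega=\omega_j,\quad\eps=\eps_j,\quad\rho=\eps_{j+1},\quad N=N_j,\quad\tau=\omega(t-t_j),\quad\kappa_n=\lambda_n/k.
\]
Constants do not depend on $j$ and $J$, and $o(1)$ refers to $j\to\infty$. Unless stated otherwise, $t\in[t_j,t_{j-1}]$. By \eqref{param}, for every fixed $C$,
\begin{equation}\label{scales}
\omega_{j+1}=\omega^3=k^{o(1)},\quad k_{j-1}=k^{o(1)},\quad K=k^{j+1},\quad\log K=\omega^{o(1)},\quad K^C=\eps^{-o(1)},\quad\rho=\eps^{j+4}.
\end{equation}

\subsection{Choice of $N$}
Let $\eta^p$ solve $\ddot\eta^p+g\Lambda\eta^p=0$ with the data $w$ at $t=t_j$. Let $\cI_m$ be the invariant \eqref{action} for $\theta^2=g\lambda_m$, and let
\begin{equation}\label{Ep}
E^p=\sum_m\big(\lambda_m^{-1}(\dot\eta^p_m)^2+g(\eta_m^p)^2\big)=\sqrt g\sum_m\lambda_m^{-1/2}\cI_m(\eta_m^p).
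\end{equation}
By \eqref{chi}, $|\chi^{(r)}|\leq C\chi\log^{2r}(2/\chi)$ for $r=1,2$. Also, $g\geq g_j\max(\chi,K^{-1})$. Hence, for any $N$,
\[
|\dot g|\leq\mu g,\qquad|\ddot g|\leq\mu^2g,\qquad\mu=C\omega\log^2K.
\]
If $\lambda_m\geq K/(2R)$, then $\theta\geq c\,\omega^3$ by \eqref{gbd}, and
\begin{equation}\label{nusmall}
|\nu|+|\dot\nu|\leq C\mu^2/\theta=o(1).
\end{equation}
By \eqref{adiab}, for these $m$ the invariant $\cI_m$ of any solution changes by at most a factor $2$ on $[t_j,t_{j-1}]$.

Let $Q$ be the value of $E^p/\sqrt g$ at $\tau=\ell$. It does not depend on $N$. At $t=t_j$ both $g$ and $\lambda_m^{-1}$, $m\in B_{j+1}$, are of size $K^{-1+o(1)}$. Thus $Q=K^{-1/2+o(1)}\|w\|^2$, and \eqref{P1} gives
\begin{equation}\label{Q}
K^{-0.53}\rho^2\leq Q\leq K^{-0.47}\rho^2,\qquad\tfrac12Q\sqrt g\leq E^p\leq2Q\sqrt g.
\end{equation}
We put $\alpha=k^{3/2}Q/(8\omega)$, so that $Q\leq\alpha\leq\rho^2/k$. We define $N$ as the least integer with $k\alpha e^{\gamma N}\geq\eps$. Then
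\begin{equation}\label{b}
\eps\leq k\alpha e^{\gamma N}\leq C\eps,\qquad\rho^2\leq b(t):=\rho^2e^{\gamma\bar\tau}\leq CK\eps.
\end{equation}
In particular, $e^{\gamma\bar\tau}\leq\rho^{-2}$ and $N\leq(j+5)!$. Also $e^{\gamma N}\geq\eps\rho^{-2}$, so $N$ is large.

\subsection{Continuation of the solution}
We first estimate the frequencies $n\in B_j$ at time $t_j$. By \eqref{data}, $M_n=\dot M_n=0$ at $t=t_J$. On $[t_J,t_j]$ we have $g\lambda_n\leq1$, and \eqref{Meq}, \eqref{P5} give $|\ddot M_n+g\lambda_nM_n|\leq Ck^2H$. Therefore
\begin{equation}\label{M0}
|M_n(t_j)|+|\dot M_n(t_j)|\leq Ck^2K^{-4/5}\rho^2\leq K^{-1/5}Q,\qquad n\in B_j.
\end{equation}

We write
\[
\eta=\eta^p+\eta^c+\eta^e,\qquad\eta^c=\sum_{n\in B_j}\eta_ne^{in\cdot x},\qquad\|f\|_*^2=\sum_n\big(\lambda_nf_n^2+\dot f_n^2\big).
\]
The function $\eta^e$ has no frequencies in $B_j$. By \eqref{Meta}, \eqref{P1}, \eqref{P3} and \eqref{M0},
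\begin{equation}\label{init}
\|\eta^c(t_j)\|_*\leq K^C\rho^2,\qquad\|\eta^e(t_j)\|_*\leq\rho^{3/2}.
\end{equation}

In the variable $\tau$, the equation $\ddot f+g\lambda_nf=0$ becomes $f_{\tau\tau}+\kappa_n(g/g_j)f=0$. The bounded function $g/g_j$ differs from $P_N$ only for $\tau\in[0,1]$, so Lemma~\ref{l3}(i) remains valid for this equation. For $\tau\leq\ell$ and for $\tau\geq\ell+N$ the function $g$ is monotone with values in $[K^{-1},1]$. There $g\lambda_nf^2+\dot f^2$ changes by at most a factor $K$. Thus, by Lemma~\ref{l3}, the norm of the propagator from $\sigma$ to $\tau$, with respect to $\|\cdot\|_*$, is at most
\begin{equation}\label{prop}
K^Ce^{\gamma(\bar\tau-\bar\sigma)}\ \text{ for }n\in B_j,\qquad K^Ce^{\gamma(\bar\tau-\bar\sigma)/10}\ \text{ for }n\notin B_j.
\end{equation}

We continue the solution by Lemma~\ref{l1}(ii) as long as
\begin{equation}\label{boot}
A\leq\eps^{-1/20}\rho+\eps^{-1/5}b.
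\end{equation}
By \eqref{P4}, this inequality is strict at $t_j$. It implies
\begin{equation}\label{A2}
A\leq\eps^{3/4}<K^{-6},\qquad A^2\leq2\eps^{-1/10}\rho^2+2\eps^{-2/5}b^2.
\end{equation}
We apply Duhamel's formula to the first estimate of \eqref{lin}. Using \eqref{Q}, \eqref{b}, \eqref{init}, \eqref{prop}, \eqref{A2} and $e^{\gamma\bar\tau/10}\leq\rho^{-1/5}$, we obtain
\begin{equation}\label{three}
\begin{split}
&\|\eta^p\|_*\leq K^C\rho,\\
&\|\eta^c\|_*\leq K^Cb\,\big(1+\eps^{-1/10}+\eps^{-2/5}b\big)\leq K^C\eps^{-1/10}b,\\
&\|\eta^e\|_*\leq K^C\big(\rho^{13/10}+\eps^{-1/10}\rho^{9/5}+\eps^{-2/5}b^2\big)\leq\rho^{5/4}+K^C\eps^{-2/5}b^2.
\end{split}
\end{equation}
Let $v^p=V[\dot\eta^p]$. The second estimate of \eqref{lin} now gives
\begin{equation}\label{vest}
\|v^p\|\leq K^C\rho,\qquad\|v-v^p\|\leq K^C\big(\rho^{5/4}+\eps^{-1/10}b\big).
\end{equation}
Since $b$ is non-decreasing, \eqref{high}, \eqref{P4} and \eqref{vest} imply $A\leq K^C(\eps^{-1/50}\rho+\eps^{-1/10}b)$. By \eqref{scales}, this is less than half of the right-hand side of \eqref{boot}. Therefore the solution exists on $[t_j,t_{j-1}]$, and \eqref{boot}--\eqref{vest} hold there. In particular,
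\begin{equation}\label{small}
\|\eta^p+\eta^e\|_*\leq\eps^{3/2},\qquad\|\eta\|_*^2\leq\min(\eps^{7/4},K^Cb).
\end{equation}

\subsection{The new packet}
\begin{lem}\label{l5}
There is a smooth function $Z(t)$ with $|Z|\leq CK^{-1/2}Q$ such that
\begin{equation}\label{source}
S_n=\frac{|n|^2}{8}\big(Q\sqrt g+\dot Z\big)+O\big(K^{-1/11}Qe^{\gamma\bar\tau}\big)\qquad\text{for }n\in B_j,\ t\in[t_j,t_{j-1}].
\end{equation}
\end{lem}
The proof of Lemma~\ref{l5} is given in Section~\ref{s.l5}.

For $n\in B_j$ the right-hand side of \eqref{Meq} is at most $e^{-k/R}K^Cb$, by \eqref{small}. This is smaller than the error in \eqref{source}. Hence
\[
\partial_\tau^2M_n+\kappa_n\frac{g}{g_j}M_n=\alpha\frac{|n|^2}{k^2}\sqrt{\frac g{g_j}}+\frac{|n|^2}{8\omega}\partial_\tau Z+O\big(K^{-1/11}\alpha e^{\gamma\bar\tau}\big).
\]
We regard this as a system for $M_n$ and $\partial_\tau M_n-|n|^2Z/(8\omega)$, so that $Z$ is no longer differentiated. We compare it with \eqref{model}. Here $|g/g_j-P_N|\leq K^{-1+o(1)}$, the initial values are bounded by \eqref{M0}, and the interval of $\tau$ has length at most $\omega=K^{o(1)}$. Duhamel's formula and Lemma~\ref{l3}(i) give
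\[
(M_n,\partial_\tau M_n)=\alpha\frac{|n|^2}{k^2}(u,u_\tau)(\tau,\kappa_n)+O\big(K^{-1/12}\alpha e^{\gamma\bar\tau}\big).
\]
By \eqref{Meta}, \eqref{b} and \eqref{small}, it follows that
\begin{equation}\label{packet}
(\eta_n,\omega^{-1}\dot\eta_n)=\alpha\frac{|n|^2}{k^2}(u,u_\tau)(\tau,\kappa_n)+O\big(K^{-1/12}\eps/k\big),\qquad n\in B_j.
\end{equation}

\subsection{Verification of property $(\mathrm P_{j-1})$}
We have to prove \eqref{P1}--\eqref{P5} with $j,K,\rho$ replaced by $j-1,k,\eps$. Let $\widetilde w_n=(\eta_n,\dot\eta_n)(t_{j-1})$ for $n\in B_j$, and $\widetilde w_n=0$ otherwise. By \eqref{uup}, \eqref{b}, \eqref{packet},
\begin{equation}\label{up}
|\eta_n|+|\dot\eta_n|\leq C\omega^2\eps/k\qquad\text{for }n\in B_j,\ t\in[t_j,t_{j-1}].
\end{equation}
The set $B_j$ has $O(k^2)$ points. At least $ck^2/N$ of them satisfy $|\kappa_n-\kappa_*|\leq1/N$. For these points $|\widetilde w_n|\geq c\eps/k$, by \eqref{packet} and Lemma~\ref{l3}(iii). Hence
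\begin{equation}\label{size}
cN^{-1/2}\eps\leq\|\widetilde w\|\leq C\omega^2\eps.
\end{equation}
Since $N$ and $\omega$ are of size $k^{o(1)}$, this gives \eqref{P1}.

Let $l\in B_{j-1}$, so that $|l|=k^{o(1)}$. If both $n$ and $n+l$ lie in $B_j$, then \eqref{uup} and \eqref{packet} give
\[
|\widetilde w_{n+l}-\widetilde w_n|\leq C\big(\omega^3|l|/k+\omega K^{-1/12}\big)\eps/k\leq k^{-2+o(1)}\eps.
\]
There are $O(k|l|)$ points $n$ for which exactly one of $n,n+l$ lies in $B_j$. For them we use \eqref{up}. Thus $\|\widetilde w_{\cdot+l}-\widetilde w\|\leq k^{-1/2+o(1)}\eps$, and \eqref{P2} follows from \eqref{size}.

Condition \eqref{P3} is contained in \eqref{small}. Next, by \eqref{lin}, \eqref{gbd}, \eqref{A2}, \eqref{small} and \eqref{up},
\[
H\leq C\sum_n\lambda_n^{-1}\dot\eta_n^2+CA^4+g\|\eta\|^2\leq k^{-1+o(1)}\eps^2\quad\text{on }[t_j,t_{j-1}].
\]
Together with \eqref{A2} this gives \eqref{P5} on $[t_j,t_{j-1}]$. On $[t_J,t_j]$ it follows from $(\mathrm P_j)$. Finally, by \eqref{high},
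\[
A(t_{j-1})\leq K^C\big(A(t_j)+\eps\big)\leq\eps_{j-1}^{-1/50}\eps,
\]
because $1/\eps_{j-1}=K^{j+2}$. This gives \eqref{P4} and proves Lemma~\ref{l4}.

\section{Proof of Lemma~\ref{l5}}\label{s.l5}
\subsection{Reduction to the linear packet}
Let $n\in B_j$ and $S_n^p=\int_Sv^p\cdot(\nabla^2h_n)(x,z)\,v^p\,dx\,dz$. We make the substitution $y=Y$ in \eqref{mom} and use \eqref{b}, \eqref{A2}, \eqref{vest}. This gives
\begin{equation}\label{red}
|S_n-S_n^p|\leq Ck^3A\|v\|^2+Ck^2\|v-v^p\|\,(\|v\|+\|v^p\|)\leq\eps^{1/2}b\leq K^{-1}Qe^{\gamma\bar\tau}.
\end{equation}

\subsection{Concentration of the packet}
Let $d_m=\eta^p_{m+n}-\eta_m^p$. If $d_m\not\equiv0$, then $K/(2R)\leq\lambda_m\leq2RK$ and
\[
\ddot d_m+g\lambda_md_m=g(\lambda_m-\lambda_{m+n})\eta^p_{m+n}=:r_m,\qquad
(g\lambda_m)^{-1/4}|r_m|\leq CkK^{-1/2}\,\cI_{m+n}(\eta^p_{m+n})^{1/2}.
\]
At $t=t_j$ we have $g\lambda_m=K^{o(1)}$. Hence \eqref{P2} gives, at that time,
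\begin{equation}\label{dm}
\sum_m\cI_m(d_m)\leq K^{-2/3+o(1)}\sum_m\cI_m(\eta^p_m).
\end{equation}
By \eqref{nusmall}, the propagator is bounded in the norm $\cI_m^{1/2}$. Duhamel's formula and the bound for $r_m$ then extend \eqref{dm} to all $t\in[t_j,t_{j-1}]$. In particular, $\sum\lambda_m^{-1}\dot d_m^2\leq K^{-2/3+o(1)}E^p$.

The Fourier coefficients of $(e^{-in\cdot x}-1)v^p$ are $\dot d_mF_m+\dot\eta^p_{m+n}(F_{m+n}-F_m)$. For the values of $m$ under consideration, \eqref{Vdef} gives the following bounds in $L^2(-1,0)$:
\[
\|F_m\|=\lambda_m^{-1/2},\qquad\|F_{m+n}-F_m\|\leq CkK^{-3/2},\qquad\|zF_m\|\leq CK^{-3/2}.
\]
Since $\|v^p\|^2\leq E^p\leq2Q$, we conclude that
\begin{equation}\label{loc}
\big\|\big(|e^{in\cdot x}-1|+k|z|\big)v^p\big\|\leq K^{-1/3+o(1)}Q^{1/2}.
\end{equation}

On $S$ we have $|\nabla^2h_n(x,z)-\nabla^2h_n(0,0)|\leq Ck^2(|e^{in\cdot x}-1|+k|z|)$. The matrix $\nabla^2h_n(0,0)$ is block diagonal, with blocks $-n\otimes n$ and $|n|^2$. Thus, by \eqref{loc},
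\begin{equation}\label{point}
S_n^p=|n|^2\|v_3^p\|^2-\|n_1v_1^p+n_2v_2^p\|^2+O(K^{-1/4}Q).
\end{equation}
By symmetry, $v_1^p$ and $v_2^p$ are orthogonal and have equal norms. By \eqref{Vdef},
\[
\|v_1^p\|^2+\|v_2^p\|^2-\|v_3^p\|^2=\sum_m\frac{(\dot\eta_m^p)^2}{\sinh^2|m|}=O(K^{-1}Q).
\]
So, up to errors of this size, $\|v_3^p\|^2=\frac12\|v^p\|^2$ and $\|v_1^p\|^2=\|v_2^p\|^2=\frac14\|v^p\|^2$. Therefore
\begin{equation}\label{quarter}
S_n^p=\tfrac14|n|^2\|v^p\|^2+O(K^{-1/4}Q).
\end{equation}

\subsection{Kinetic energy of the packet}
Let $Z=\sum_m\lambda_m^{-1}\eta_m^p\dot\eta_m^p$. Then $\dot Z=\|v^p\|^2-g\|\eta^p\|^2$. By \eqref{Ep}, \eqref{Q},
\begin{equation}\label{kin}
\|v^p\|^2=\tfrac12(E^p+\dot Z),\qquad|Z|\leq\tfrac12\sum_m\lambda_m^{-1}\cI_m(\eta_m^p)\leq CK^{-1/2}Q.
\end{equation}

The set of times at which $g\geq K^{-1/5}$ is an interval containing the time $\tau=\ell$. On it $\theta\geq cK^{2/5}$ for $m\in B_{j+1}$. Hence \eqref{adiab} and \eqref{nusmall} give $E^p=Q\sqrt g\,(1+O(K^{-1/3}))$ on this interval. At all other times, both $E^p$ and $Q\sqrt g$ are $O(K^{-1/10}Q)$ by \eqref{Q}. Thus
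\begin{equation}\label{Efin}
E^p=Q\sqrt g+O(K^{-1/10}Q)\quad\text{on }[t_j,t_{j-1}].
\end{equation}
Since $|n|^2=K^{o(1)}$, formula \eqref{source} follows from \eqref{red} and \eqref{quarter}--\eqref{Efin}. This proves Lemma~\ref{l5}.

\end{document}
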